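\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}

\title[Sums of integrally closed modules]{Sums of integrally closed modules
and a short proof of the joint-reduction-number-zero theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the joint-reduction-number-zero theorem of Katz,
Kodiyalam and Verma. It rests on a criterion for the sum of two integrally
closed modules over a two-dimensional regular local ring to be integrally
closed, which is proved by splitting a Laurent polynomial into two parts.
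Contracted modules and Buchsbaum-Rim multiplicities are not used, the residue
field may be finite, and the argument shows at the same time that the product
of the two given modules is integrally closed.
\end{abstract}

\maketitle

This paper concerns an equation for products of integrally closed modules over
a two-dimensional regular local ring $(R,\m)$. For integrally closed
$\m$-primary ideals $I$ and $J$ with joint reduction $(a,b)$, the equation
reads $IJ=aJ+bI$ and goes back to Rees \cite{Res1981} and Verma
\cite[Theorem 2.1]{Vrm1990}. In response to a question of Kleiman, joint
reductions of modules were given a new definition by Katz, Kodiyalam and Verma
(see Definition \ref{def:jtred} below), who then proved the following result
\cite[Theorem 12]{KtzKdyVrm2025}.

\begin{theorem}{\bf (Katz-Kodiyalam-Verma)}\label{thm:kkv}
Suppose that $R$ has infinite residue field and that, for $i=1,2$, $M_i$ is an
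integrally closed submodule of finite colength in a free module $F_i$ of rank
$r_i$. Then every joint reduction $(B_1,B_2)$ of $(M_1,M_2)$ satisfies
$$
M_1M_2=B_1M_2+M_1B_2.
$$
\end{theorem}

Two proofs appear in \cite{KtzKdyVrm2025}. The first, which follows the plan of
\cite{Vrm1990}, develops the determinantal properties of joint reductions and
uses them to count the generators of $B_1M_2+M_1B_2$ and to bound its order. It
then calls on the structure theory of \cite{Kdy1995}: integrally closed modules
are contracted, contracted modules have a numerical characterisation, and
quadratic transforms preserve integral closedness and lower the Buchsbaum-Rim
multiplicity. The second proof compares colengths, by means of two theorems on
mixed Buchsbaum-Rim multiplicities and the Hoskin-Deligne formula for modules
of \cite{KdyMhn2015}. The proof given here needs none of these results. Beyond
the equivalence of the two usual definitions of integral closure, it uses one
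classical lemma of Abhyankar about quadratic transforms. That lemma does not
involve modules, and we include its proof.

The idea is already visible for ideals. Let $\m=(x,y)$ and $t=y/x$. Suppose
that an element of $IJ$ can be put in the form $aj+bi$ over each of the rings
$R[t]$ and $R[t^{-1}]$, with $i$ and $j$ integral over the extensions of $I$
and $J$. The two values of $aj$ turn out to differ by $ab$ times a Laurent
polynomial in $t$. Absorb the non-negative powers of $t$ into the first
expression and the negative powers into the second. The two expressions now
agree, and this forces $i\in I$ and $j\in J$. A counterexample over $R$ would
therefore survive along an infinite sequence of quadratic transforms. But the
union of such a sequence is a valuation ring, where there is no counterexample.
For modules, one only has to replace $abR$ by the free module $B_1B_2$.

The ingredients have a history. The splitting of Laurent polynomials is the
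\v{C}ech computation showing that $H^1(X,\mathcal O_X)=0$ when $X$ is the
blow-up of $\m$. The use of such vanishing to study products and reductions of
integrally closed ideals is due to Lipman \cite[\S\S1 and 7]{Lpm1969} and
Lipman-Teissier \cite{LpmTss1981}, and our argument is an elementary module
version of their method, although it quotes no cohomological result. Following
a bad sequence of quadratic transforms to a valuation ring is a device of
Zariski and Abhyankar (see \cite{Abh1956}). For discrete valuation rings,
Lemma \ref{lem:val} is one implication of \cite[Theorem 7]{KtzKdyVrm2025}; we
need it for all valuation rings and prove it directly.

The paper is arranged as follows. In \S1 we recall the definitions and see what
a joint reduction becomes over a valuation ring. In \S2 we prove the criterion
for a sum to be integrally closed and deduce a slightly stronger form of
Theorem \ref{thm:kkv}. The appendix, \S3, proves Abhyankar's lemma. Everywhere
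below, $(R,\m)$ is a two-dimensional regular local ring with field of fractions
$K$ and arbitrary residue field, and $\lambda$ denotes length.

\section{Integral closures, joint reductions and valuations}

An \emph{overring} is a ring between $R$ and $K$. The letter $V$ always denotes
an overring that is a valuation ring, not necessarily discrete. Let $N$ be a
finitely generated $R$-submodule of a $K$-vector space. For an overring $A$, we
write $NA$ for the $A$-span of $N$ and $A[N]$ for the $A$-subalgebra of
$\operatorname{Sym}_K(NK)$ generated by $N$. The module $NV$ is finitely
generated and torsion-free over $V$, hence free, and so $V[N]$ is a polynomial
ring over $V$ whose linear part is $NV$.

Let $A$ be a Noetherian overring. By \cite[Theorems 1.2 and 1.5]{Res1987} (see
also \cite[Theorem 2.1]{KdyMhn2015}), an element of $NK$ lies in $NV$ for all
discrete valuation rings $V\supseteq A$ if and only if it is integral over the
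ring $A[N]$. Such elements make up the \emph{integral closure} $\ov{NA}$, and
$N$ is \emph{integrally closed} if $\ov N=N$. We will use three immediate
consequences.
\begin{enumerate}
\item[(a)] $\ov{NA}=\bigcap_{V\supseteq A}NV$. The non-discrete $V$ may be
included because every $V[N]$ is a normal domain.
\item[(b)] $\ov{NA_\p}=(\ov{NA})_\p$ for each prime $\p$ of $A$, because
integral closure of rings commutes with localisation.
\item[(c)] If $N$ is free and $A$ is normal, then $\ov{NA}=NA$, by (a) and the
equality $A=\bigcap_{V\supseteq A}V$.
\end{enumerate}

Now let $M_i$ have finite colength in a free module $F_i$ of rank $r_i$, for
$i=1,2$. Products of submodules are formed in
$\operatorname{Sym}_R(F_1\oplus F_2)\subseteq
\operatorname{Sym}_K(F_1K\oplus F_2K)$, and $S_n(M_i)$ is the $n$th power of
$M_i$ in this ring. In particular, $M_1M_2\subseteq F_1K\otimes_KF_2K$. We
recall the case of two modules in \cite[Definition 2]{KtzKdyVrm2025}.

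\begin{definition}\label{def:jtred}
A joint reduction of $(M_1,M_2)$ is a pair of submodules $B_i\subseteq M_i$,
with $B_i$ generated by $r_i$ elements, such that for some $n\geq0$,
\begin{equation}\label{eq:jtred}
S_{n+1}(M_1)S_{n+1}(M_2)=B_1S_n(M_1)S_{n+1}(M_2)+S_{n+1}(M_1)B_2S_n(M_2).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:val}
If $(B_1,B_2)$ is a joint reduction of $(M_1,M_2)$, then for every $V$, either
$B_1V=M_1V$ or $B_2V=M_2V$.
\end{lemma}

\begin{proof}
Suppose that both equalities fail, and let $\kappa$ be the residue field of
$V$. By Nakayama's lemma there are non-zero $V$-linear maps
$\psi_i:M_iV\to\kappa$ with $\psi_i(B_i)=0$. Choose $u_i\in M_i$ with
$\psi_i(u_i)\neq0$. Since $V[M_1\oplus M_2]$ is a polynomial ring with linear
part $M_1V\oplus M_2V$, the maps $\psi_1$ and $\psi_2$ extend to a $V$-algebra
homomorphism from this ring to $\kappa$. This homomorphism kills the right side
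of \eqref{eq:jtred} but not $u_1^{n+1}u_2^{n+1}$, a contradiction.
\end{proof}

Finally we recall quadratic transforms. Let $A$ be a two-dimensional regular
local overring with maximal ideal $\n=(x,y)$, and put $t=y/x$. The ring $A[t]$
is regular of dimension two, since $A[t]/(x)\cong(A/\n)[X]$ and
$A[t][1/x]=A[1/x]$ are regular of dimension one. The same holds for
$A[t^{-1}]$. A localisation of either ring at a maximal ideal is thus a
discrete valuation ring or a two-dimensional regular local ring. In the second
case it is called a \emph{first quadratic transform} of $A$. The following is
\cite[Lemma 12]{Abh1956}, and a proof is given in \S3.

\begin{lemma}{\bf (Abhyankar)}\label{lem:union}
If $R=R_0\subseteq R_1\subseteq R_2\subseteq\cdots$ is an infinite sequence in
which each ring is a first quadratic transform of the one before, then
$\bigcup_iR_i$ is a valuation ring.
\end{lemma}

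\section{Sums of integrally closed modules and reduction-number-zero}

In this section we prove the following form of Theorem \ref{thm:kkv}, with no
condition on the residue field.

\begin{theorem}\label{thm:main}
For $i=1,2$, let $M_i$ be an integrally closed submodule of finite colength in
a free module $F_i$ of rank $r_i$. Then every joint reduction $(B_1,B_2)$ of
$(M_1,M_2)$ satisfies
$$
\ov{M_1M_2}=M_1M_2=B_1M_2+M_1B_2.
$$
\end{theorem}

The point is to show that the sum on the right is integrally closed. This is
done by the next proposition.

\begin{proposition}\label{prop:sum}
Let $P$ and $Q$ be finitely generated, integrally closed $R$-submodules of a
$K$-vector space. Suppose that there is a free submodule $L\subseteq P\cap Q$
with $PV\cap QV=LV$ for every $V$. Then $P+Q$ is integrally closed.
\end{proposition}

\begin{proof}
Fix $z\in\ov{P+Q}$, so that $z\in PV+QV$ for every $V$ by (a). Call a
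Noetherian overring $A$ \emph{good} if $z\in\ov{PA}+\ov{QA}$, and \emph{bad}
otherwise. Discrete valuation rings are good. Since $P$ and $Q$ are integrally
closed, we have only to show that $R$ is good.

\smallskip
Step I: \emph{Let $A$ be a two-dimensional regular local overring with maximal
ideal $(x,y)$, and let $t=y/x$. If $A_1=A[t]$ and $A_2=A[t^{-1}]$ are good,
then $A$ is good.}

Write $z=p_1+q_1=p_2+q_2$ with $p_i\in\ov{PA_i}$ and $q_i\in\ov{QA_i}$. For
every $V$ containing $A[t,t^{-1}]$ we have
$$
p_1-p_2=q_2-q_1\in PV\cap QV=LV.
$$
The ring $A[t,t^{-1}]$ is regular, hence normal, so (a) and (c) give
$p_1-p_2\in LA[t,t^{-1}]$. But
$$
A[t,t^{-1}]=A_1+A_2,
$$
and therefore $p_1-p_2=\ell_1-\ell_2$ for some $\ell_i\in LA_i$. Set
$$
p=p_1-\ell_1=p_2-\ell_2,\qquad q=q_1+\ell_1=q_2+\ell_2.
$$
As $L\subseteq P\cap Q$, we have $p\in\ov{PA_i}$ and $q\in\ov{QA_i}$ for both
values of $i$. Every $V\supseteq A$ contains $t$ or $t^{-1}$, and so contains
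$A_1$ or $A_2$. Hence $p\in\ov{PA}$ and $q\in\ov{QA}$ by (a). Since $z=p+q$,
the ring $A$ is good.

\smallskip
Step II: \emph{A bad two-dimensional regular local overring $A$ has a bad first
quadratic transform.}

By Step I, some $A_i$ is bad. The ideal
$\{s\in A_i: sz\in\ov{PA_i}+\ov{QA_i}\}$ then lies in a maximal ideal $\p$ of
$A_i$, and (b) shows that $(A_i)_\p$ is bad. In particular $(A_i)_\p$ is not a
discrete valuation ring, so it is a first quadratic transform of $A$.

\smallskip
Step III: \emph{$R$ is good.}

If not, Step II yields an infinite sequence
$R=R_0\subseteq R_1\subseteq\cdots$ of successive first quadratic transforms,
all of them bad. Their union is a valuation ring $V$ by Lemma \ref{lem:union},
so $z\in PV+QV$. The finitely many coefficients needed to write $z$ in this way
lie in a single $R_i$. This $R_i$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
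Set
$$
P=B_1M_2,\qquad Q=M_1B_2,\qquad L=B_1B_2\subseteq P\cap Q.
$$
If $B_1$ has rank $r_1$, then its generators $b_1,\ldots,b_{r_1}$ form a basis
of $F_1K$. In that case $P=\bigoplus_jb_jM_2$ and $PV=\bigoplus_jb_jM_2V$ for
every $V$, so $P$ is integrally closed by (a). Likewise, if $B_2$ has rank
$r_2$, then $B_2$ is free and $Q$ is integrally closed.

Suppose first that each $B_i$ has rank $r_i$. Then $P$ and $Q$ are integrally
closed and $L\cong B_1\otimes B_2$ is free. By Lemma \ref{lem:val}, every $V$
satisfies
$$
LV=QV\subseteq PV=M_1M_2V\qquad\text{or}\qquad LV=PV\subseteq QV=M_1M_2V.
$$
Either way, $PV\cap QV=LV$ and $(P+Q)V=M_1M_2V$. So (a) and Proposition
\ref{prop:sum} give
$$
\ov{M_1M_2}=\ov{P+Q}=P+Q\subseteq M_1M_2,
$$
which proves the theorem in this case.

In the remaining case we may assume that $B_1$ has rank less than $r_1$. Then
$B_1V\neq M_1V$ for every $V$, so $B_2V=M_2V$ for every $V$ by Lemma
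\ref{lem:val}. Hence $B_2$ has rank $r_2$ and is free, and
$M_2\subseteq\ov{B_2}=B_2$ by (a) and (c). Thus $M_1M_2=Q=P+Q$, and we have
seen that $Q$ is integrally closed.
\end{proof}

\begin{remark}
When the residue field is infinite, joint reductions always exist
\cite[Proposition 3]{KtzKdyVrm2025}. Theorem \ref{thm:main} then recovers
Kodiyalam's theorem that a product of integrally closed modules is integrally
closed \cite[Theorem 5.2]{Kdy1995}, whose rank one case is Zariski's product
theorem. Neither product theorem was used above.
\end{remark}

\section{Appendix: Unions of quadratic transforms}

We prove Lemma \ref{lem:union} by the classical observation, going back to
M.~Noether, that blowing up a common point of two curves lowers their
intersection number.

\begin{proof}[Proof of Lemma \ref{lem:union}]
Let $u\in K$ be non-zero. For each $i$, write $u=f/g$ with $f,g$ coprime in the
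factorial ring $R_i$, and let $d_i$ be the length of $R_i/(f,g)$. This is
finite and does not depend on the choice of $f$ and $g$. If $d_i=0$, then $u$
or $u^{-1}$ lies in $R_i$. It is therefore enough to show that $d_i>0$ implies
$d_{i+1}<d_i$.

Write $A=R_i$ and $I=(f,g)$. Choose generators $x,y$ of the maximal ideal $\n$
of $A$ so that $R_{i+1}$ is a localisation of $A'=A[y/x]$. Let $r\geq1$ be the
largest integer with $I\subseteq\n^r$. The relations on $f,g$ are the vectors
$s(g,-f)$ with $s\in A$. For $j\geq r$, such a vector has both entries in
$\n^j$ exactly when $s\in\n^{j-r}$. So there is an exact sequence
$$
0\lra A/\n^{j-r}\lra(A/\n^j)^2\lra I/\n^jI\lra0,
$$
and it follows that
$$
\lambda\left(\frac{\n^{j+r}}{\n^jI}\right)
=d_i+2\binom{j+1}{2}-\binom{j-r+1}{2}-\binom{j+r+1}{2}=d_i-r^2.
$$
Let $I'=(f/x^r,\,g/x^r)A'$. The ring $A'$ is the increasing union of the
$A$-modules $x^{-j-r}\n^{j+r}$, and $x^{-j-r}\n^jI\subseteq I'$. Thus $A'/I'$
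is an increasing union of $A$-modules of length at most $d_i-r^2$. Its length
over $A$, and hence over $A'$, is then at most $d_i-r^2$, and so is the length
of its localisation $R_{i+1}/I'R_{i+1}$. Since $R_{i+1}$ has dimension two,
$f/x^r$ and $g/x^r$ must be coprime in $R_{i+1}$. Their ratio is $u$, so
$d_{i+1}\leq d_i-r^2<d_i$.
\end{proof}

\end{document}
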